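# Deterministic Fully Scalable MPC Algorithms for Net-Trees and Optimal WSPD in Doubling Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the construction of a well-separated pair decomposition (WSPD) of $n$ points in a metric space of doubling dimension $d$ in the Massively Parallel Computation (MPC) model. We give a deterministic $O(1)$-round algorithm that outputs a $(1/\varepsilon)$-WSPD of size $O(1/\varepsilon)^d\,n$. It uses $O(1/\varepsilon)^d\,n$ total space and $O(n^\delta)$ space per machine, for any constant $\delta\in(0,1)$. The size is optimal for every fixed $d$, and the number of rounds is independent of $\varepsilon$, $d$ and the spread. The best previous algorithm, due to Oh and Shin, is randomized, outputs $(1/\varepsilon)^{O(d)}n\log^2n$ pairs, and uses $(1/\varepsilon)^{O(d)}n\log^3n$ total space. We also answer their open question by building a compressed net-tree in $O(1)$ rounds, deterministically and in $O(n)$ total space. Applications include linear-size spanners, the closest pair, the approximate diameter, and approximate all-nearest neighbors.

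## 1 Introduction

This paper concerns proximity structures in the *Massively Parallel Computation* (MPC) model [KSV10]. The input is spread over machines that are each much smaller than the input, and the main cost is the number of communication rounds. Ideally, an algorithm runs in a constant number of rounds, works with local memory $n^\delta$ for every constant $\delta>0$, and uses no more total space than its input and output require.

We reach this goal for well-separated pair decompositions [CK95] in doubling metrics. A metric space has *doubling dimension* at most $d$ if each ball is covered by $2^d$ balls of half its radius. Two sets $A,B$ are *$(1/\varepsilon)$-separated* if both have diameter at most $\varepsilon\cdot\operatorname{dist}(A,B)$. A *$(1/\varepsilon)$-WSPD* of $P$ is a family of $(1/\varepsilon)$-separated pairs of disjoint subsets of $P$ such that any two distinct points lie on opposite sides of some pair. Its *size* is the number of pairs.

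Sequentially, Har-Peled and Mendel [HM06] obtain size $(1/\varepsilon)^{O(d)}n$ from a compressed *net-tree*. In the MPC model, Oh and Shin [OS26a] gave the first constant-round algorithms. In Euclidean space, their algorithm is deterministic and its output has linear size. In doubling metrics, they replace the net-tree by a weaker random tree, and lose a factor of $\log^2n$ in the size and $\log^3n$ in the total space. They leave open whether a compressed net-tree can be built in $O(1)$ rounds.

**Our main results.** We remove both the logarithmic factors and the randomization. Throughout, $\delta\in(0,1)$ is a constant, and space bounds hide factors depending only on $\delta$. We write $O(1/\varepsilon)^d$ for $(c/\varepsilon)^d$ with an absolute constant $c$. The dimension $d\ge1$ may be any constant. More generally, it may grow with $n$ subject to

$$d\le c_0\,\delta^2\log n/\log\log n, \tag{1}$$

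where $c_0>0$ is a sufficiently small absolute constant. We assume nothing about the *spread*, the ratio of the largest to the smallest distance.

> **Theorem 1.** Let $P$ be a set of $n$ points in a metric space of doubling dimension $d$, and let $0<\varepsilon\le1$. A $(1/\varepsilon)$-WSPD of $P$ of size $O(1/\varepsilon)^d\,n$ can be computed deterministically in $O(1/\delta^3)$ rounds, with $O(1/\varepsilon)^d\,n$ total space and $O(n^\delta)$ space per machine. Every two points are covered by exactly one pair, and all sets in the pairs are intervals of a single computed ordering of $P$.

The size is optimal up to a factor of $2^{O(d)}$, by a standard example. Take the grid $\{1,\dots,m\}^d$ in $\ell_\infty^d$, with $1/m\le\varepsilon\le1/2$. Two grid points at distance less than $1/\varepsilon$ can be covered only by a pair of singletons. Hence every $(1/\varepsilon)$-WSPD has at least $(\varepsilon^{-d}-1)n/2$ pairs.

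**Applications.** Section 6 gives deterministic $O(1)$-round algorithms for the following problems in doubling metrics.

- **Closest pair:** the exact closest pair, in $O(n)$ total space.
- **Spanner:** a $(1+\varepsilon)$-spanner with $O(1/\varepsilon)^d\,n$ edges.
- **Diameter:** a $(1-\varepsilon)$-approximation.
- **All nearest neighbors:** a $(1+\varepsilon)$-approximate nearest neighbor of every point.

The last three use $O(1/\varepsilon)^d\,n$ total space.

**Comparison with prior work.** The table lists the fully scalable WSPD algorithms known to us, for constant dimension.

| | Metric | Rounds | Size | Total space | Deterministic |
|---|---|---|---|---|---|
| [Cal93], simulated | Euclidean | $O(\log n)$ | $(1/\varepsilon)^{O(d)}n$ | $(1/\varepsilon)^{O(d)}n$ | yes |
| [OS26a] | Euclidean | $O(1)$ | $(1/\varepsilon)^{O(d)}n$ | $(1/\varepsilon)^{O(d)}n$ | yes |
| [OS26a] | doubling | $O(1)$ | $(1/\varepsilon)^{O(d)}n\log^2n$ | $(1/\varepsilon)^{O(d)}n\log^3n$ | no |
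| Theorem 1 | doubling | $O(1)$ | $O(1/\varepsilon)^dn$ | $O(1/\varepsilon)^dn$ | yes |

The closest-pair, spanner and diameter algorithms of [OS26a] for doubling metrics inherit the logarithmic factors and the randomization, so these are improved as well.

Other decompositions have also been built in MPC. Andoni et al. [ANOY14] construct randomized nets and hierarchical partitions of doubling metrics of bounded spread. Bhore et al. [BFOSS26] construct randomized consistent hashing in $O(d/\delta^3)$ rounds for polynomially bounded spread, and [OS26b] applies it to approximate spanning trees. Czumaj et al. [CGGJ25] compute geometric ruling sets in Euclidean space. To our knowledge, no earlier work gives a linear-size WSPD or a compressed net-tree of a doubling metric in $O(1)$ rounds, even with randomization.

**Additional contribution: Compressed net-trees.** Theorem 1 rests on a positive answer to the question of [OS26a].

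> **Theorem 2.** A compressed net-tree of $n$ points in a metric space of doubling dimension $d$ can be computed deterministically in $O(1/\delta^3)$ rounds, with $O(n)$ total space and $O(n^\delta)$ space per machine. The algorithm also orders the points so that the leaves below each node form an interval.

## 2 Preliminaries

We write $|xy|$ for the distance between $x$ and $y$, and $B(x,r)$ for the closed ball. Logarithms are binary. A set is *$r$-sparse* if its pairwise distances exceed $r$. A set $A$ *$r$-covers* $Z$ if every point of $Z$ is within distance $r$ of $A$. Iterating the doubling property gives the *packing bound*: for $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^d$ points with pairwise distances at least $r$.

### 2.1 Net-Trees and the Output Representation

Let $\tau=11$. Following [HM06], a (compressed) *net-tree* of $P$ is a rooted tree with leaf set $P$ in which every internal node has at least two children. A node $v$ has a *piece* $P_v$, the set of leaves below it, and a representative $p_v\in P_v$. It also has a level, which is $-\infty$ at leaves, an integer elsewhere, and strictly increases towards the root. Three properties are required.

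- **Covering:** if $v$ has level $i$, then $P_v\subseteq B(p_v,2.2\tau^i)$.
- **Packing:** if the parent of $v$ has level $i$, then $P\cap B(p_v,0.3\tau^{i-1})\subseteq P_v$.
- **Inheritance:** every internal node shares its representative with one of its children.

The constants are $2\tau/(\tau-1)$ and $(\tau-5)/(2\tau-2)$. Each set in our WSPD is a piece, stored as an interval of the leaf order. In [OS26a], a set is stored as one of its points together with its exact radius about that point. Lemma 15 supplies this format too.

### 2.2 Massively Parallel Computation (MPC) Model

Each machine has $O(s)$ words of memory, where $s=n^\delta$, and sends and receives $O(s)$ words per round. As in [OS26a], a word can hold a real number. A point occupies $O(1)$ words, and a machine can evaluate the distance between two points that it holds. The points have distinct identifiers in $[n]=\{1,\dots,n\}$, which break all ties.

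We assume that $n$ is sufficiently large, since otherwise one machine suffices. Set

$$t=\lfloor s^{1/12}\rfloor,\qquad \theta=1/\log^2n,\qquad \chi=3\lfloor\log n+1\rfloor,$$

and let $L=O(1/\delta)$ be the least integer with $(t/2)^L\ge n$. A number $W\ge1$ is *moderate* if $W=(\log n)^{O(1/\delta)}$. By (1), every moderate number that we use satisfies $(4W)^d=n^{O(c_0\delta)}\le t$. Thus, for moderate $W$,

$$\text{a ball of radius }R\text{ has at most }t\text{ points with pairwise distances at least }R/W. \tag{2}$$

*Chunks of size $b$* are consecutive blocks of $b$ items of a list, the last possibly shorter. A list of $z>b$ items has at most $2z/b$ chunks.

On polynomially many records, each of the following *primitives* is deterministic, takes $O(1/\delta)$ rounds, and uses total space linear in its input and output.

1. **Sorting** [Goo99].
2. **Prefix computation** [GSZ11]: segmented prefix sums, minima and maxima. With sorting, these give aggregation by key, predecessor search, and making a prescribed number of copies of each record.
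3. **Local jobs:** running independent computations, each with $O(t^6)$ words of input and output and $O(s)$ working space. We pack the jobs onto machines by prefix sums, run them once to count their outputs, and then repack and rerun them.
4. **Lookup:** given tables of size $O(t^5)$ and requests that each name a table, bringing every request together with its table. We sort the requests, cut those for each table into chunks of that table's size, and give each chunk a copy of the table.

Many instances of a primitive can run at once, by tagging each record with its instance. We call a computation *efficient* if it is deterministic, takes $O(1/\delta^3)$ rounds, and uses $O(n)$ total space.

### 2.3 Local Maximal Independent Sets

Rozhoň and Ghaffari [RG20, Corollary 3.1] give a deterministic LOCAL algorithm that finds a maximal independent set of an $n$-vertex graph in $\log^{O(1)}n$ rounds. We use it in the following form, obtained by padding graphs with isolated vertices.

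> **Fact 3 ([RG20]).** There is a number $\Lambda=\log^{O(1)}n$ and a rule assigning a maximal independent set $\mathrm{MIS}(G)$ to every graph $G$ with $V(G)\subseteq[n]$, such that whether $v\in\mathrm{MIS}(G)$ depends only on the labeled subgraph induced by the vertices within $\Lambda$ hops of $v$. The rule can be evaluated in space polynomial in $|V(G)|$ and $\log n$.

## 3 Technical Overview

The usual construction of nested nets is sequential in two ways. Within a scale, each choice depends on nearby earlier choices. Across scales, each net depends on the next coarser one, and there may be $\Omega(n)$ relevant scales. Three ingredients remove these dependencies.

**First ingredient: Patch covers.** We find a small set $Y$ that comes close to every ball containing many points. We then cover the input by overlapping *patches*. Each patch is polynomially smaller than the input, their total size is linear, and every ball that is small compared with its distance to $Y$ lies in one patch. Such balls are handled recursively. All other balls are close to $Y$ relative to their radii, so at any one scale they involve few net points. We handle them by sorting by scale, which is why the spread plays no role.

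**Second ingredient: Sandwiching.** Patch covers first give nested sparse sets whose covering radii are too large by a polylogarithmic factor. At regularly spaced *checkpoint* scales, we choose an accurate net between two of these sets. The checkpoint nets are then nested automatically, although they are chosen independently. After filling in the other scales, every decision depends only on a neighborhood of polylogarithmic aspect ratio. By (2), this neighborhood fits on a machine.

**Third ingredient: Narrow forests.** The resulting tree can have depth $\Omega(n)$, and no constant-round method is known for traversing a general tree. Here, however, the part of the tree near $Y$ has few branches at each scale, so it can be contracted quickly. Every remaining subtree lies in one patch. This gives the leaf order, and the WSPD then follows by one-dimensional range reporting.

*Remark.* We build on several known ideas. Decomposing a space by the distance to a subset is the idea of a Whitney decomposition; see [LN05] for metric versions. We find $Y$ by merge-and-reduce [Mat95], and we control the overlap of patches by the region growing of Awerbuch and Peleg [AP90]. Refining a coarse hierarchy, and deriving a net-tree and a WSPD from nested nets, follow [HM06]. Recursing on a small sample is the approach of [OS26a]. Simulating a LOCAL algorithm on collected neighborhoods [GU19] and tree contraction [MR85] are standard.

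## 4 Net-Trees in Doubling Metrics

This section proves Theorem 2. A set $X\subseteq P$ is *small* if $|X|\le t^5$, and *large* otherwise. Small sets are handled by local jobs.

### 4.1 MPC Algorithm for Computing a Patch Cover

> **Definition 4.** A *patch cover* of a large set $X$ of $m$ points consists of a nonempty set $Y\subseteq X$ with $|Y|\le t^3$, subsets $X_1,X_2,\dots\subseteq X$ called *patches*, and a *home patch* for every $x\in X$. With $f(x)=\operatorname{dist}(x,Y)$, we require the following.
>
> - (P1) Every patch has at most $m/t$ points, and $\sum_j|X_j|\le6m$.
> - (P2) Every point lies in at most $\chi$ patches.
> - (P3) The home patch of $x$ contains $X\cap B(x,\theta f(x))$.

We often use that $|f(x)-f(y)|\le|xy|$.

**Finding $Y$.** We begin with a deterministic substitute for a random sample.

> **Lemma 5.** For a large set $X$ of $m$ points, $O(L)$ primitives and $O(m)$ space suffice to find a nonempty $Y\subseteq X$ with $|Y|\le t^3$ such that, for all $x\in X$ and $r>0$,
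> $$|X\cap B(x,r)|>m/t\quad\Longrightarrow\quad\operatorname{dist}(x,Y)\le3^Lr.$$

*Proof.* To *thin* a set, repeat the following while at least $t$ points remain. Choose a remaining point $z$ minimizing the distance to its $t$-th nearest remaining point, counting $z$ itself. Output $z$, and delete this group of $t$ points.

Suppose $B(x,r)$ initially contains $a$ points of the set. As long as $t$ of them remain, the chosen group has radius at most $2r$. If such a group meets the ball, its output point lies in $B(x,3r)$. Hence at least $\lfloor a/t\rfloor$ output points lie in $B(x,3r)$.

Let $Z_0=X$. While $|Z_h|>t^3$, cut $Z_h$ into chunks of size $t^3$, thin each chunk, and let $Z_{h+1}$ be the union of the outputs. Since $|Z_h|\le m/t^h$, this stops within $L$ steps. Let $Y$ be the last set.

Put $a_h=|Z_h\cap B(x,3^hr)|$. Rounding loses at most one point per chunk, so $a_{h+1}\ge a_h/t-2|Z_h|/t^3$. Therefore
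$$t^{h+1}a_{h+1}\ge t^ha_h-2m/t^2.$$
If $a_0>m/t$, then the final value satisfies $t^ha_h>m/t-2Lm/t^2\ge0$. This proves the implication. Applying it to a ball containing all of $X$ shows that $Y\ne\emptyset$. ∎

**Controlling the overlap.** For a vertex set $Q$ of a graph, let $Q^+$ consist of $Q$ and its neighbors. The next lemma is a weighted form of region growing [AP90].

> **Lemma 6.** Let $G$ be a graph with positive integer vertex weights $w$ of total $\omega\le n$. Its vertices can be partitioned into *kernels* such that each kernel $Q$ lies within $O(\log n)$ hops of one vertex, every vertex belongs to at most $\log n+1$ of the sets $Q^+$, and $\sum_Qw(Q^+)\le2\omega$.

*Proof.* We work in phases. At the start of a phase, all vertices of the set $U$ of unassigned vertices are *available*. Pick an available vertex $c$, and let $Q_h$ be the set of available vertices within $h$ hops of $c$ in $G$. Take the least $h\ge0$ with
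$$w\big((Q_{h+2}\setminus Q_h)^+\big)\le\tfrac12w(Q_h^+). \tag{3}$$
Make $Q_h$ a kernel, defer $Q_{h+2}\setminus Q_h$ to the next phase, and make all of $Q_{h+2}$ unavailable. Repeat until no vertex is available.

For $h\ge2$, the sets $Q_{h-2}^+$ and $(Q_{h+2}\setminus Q_h)^+$ are disjoint subsets of $Q_{h+2}^+$. So if (3) fails at $h$, then $w(Q_{h+2}^+)>\frac32w(Q_{h-2}^+)$. Hence the chosen $h$ is $O(\log n)$.

Kernels of one phase are at least three hops apart, so their sets $Q^+$ are disjoint subsets of $U^+$. Summing (3) shows that the set $U'$ of deferred vertices has $w((U')^+)\le w(U^+)/2$. Thus there are at most $\log n+1$ phases, and $\sum_Qw(Q^+)\le\omega+\omega/2+\dots\le2\omega$. ∎

> **Lemma 7.** A patch cover of a large set $X$ can be computed with $O(L)$ primitives and $O(|X|)$ space.

*Proof.* Let $m=|X|$. Take $Y$ from Lemma 5, and compute $f$ by a lookup. Each $y\in Y$ gets the home patch $\{y\}$. Every other point lies in exactly three of the *rings*
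$$A_k=\{x\in X:2^{k-1}\le f(x)<2^{k+2}\},\qquad k\in\mathbb Z.$$
We process all nonempty rings in parallel. Fix $k$, and let $\beta=\theta2^{k+1}$.

The ring $A_k$ is covered by $|Y|$ balls of radius $2^{k+2}$. By (2), each of its $(\beta/L)$-sparse subsets has at most $t^4$ points. Starting from $A_k$, and while more than $t^5$ points remain, cut the current set into chunks of size $t^5$ and replace each chunk by a maximal $(\beta/L)$-sparse subset. Each step divides the size by at least $t/2$, so there are at most $L$ steps. We obtain at most $t^5$ *centers* that $\beta$-cover $A_k$.

Assign each point of $A_k$ to its nearest center, and weight each center by the number of points assigned to it. Join two centers if their distance is at most $3\beta$, and apply Lemma 6 to this graph in a local job. Each kernel $Q$ defines a patch, consisting of the points assigned to $Q^+$. If $2^k\le f(x)<2^{k+1}$, the home patch of $x$ is the one whose kernel contains the center of $x$ in $A_k$.

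Lemma 6 gives (P2) and the bound $6m$, as each point is in at most three rings. A patch from $A_k$ lies in a ball around a center $c$ with radius $r=O(\beta\log n)=O(2^k/\log n)$. For large $n$ we have $3^Lr<2^{k-1}\le f(c)$. By Lemma 5, the patch has at most $m/t$ points. This proves (P1).

For (P3), let $2^k\le f(x)<2^{k+1}$, and let $x'\in X$ satisfy $|xx'|\le\theta f(x)$. Then $x'\in A_k$ and $|xx'|<\beta$. The centers of $x$ and $x'$ are therefore equal or adjacent, so $x'$ lies in the home patch of $x$. ∎

**Cost of recursion.** Several procedures below compute a patch cover of $X$, apply $O(L)$ further primitives to $O(|X|)$ records, and recurse on a subset of each patch. All calls at one depth run together. By (P1), the depth is at most $L$, and the instances at depth $h$ have total size at most $6^hn$. Such a procedure takes $O(L^2/\delta)$ rounds and $2^{O(1/\delta)}n$ space, so it is efficient.

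### 4.2 MPC Algorithm for Computing Coarse Nets

In an ordered set $X$, a point $p$ is an *$r$-leader* if it comes first in $X\cap B(p,r)$.

> **Lemma 8.** One can efficiently order $P$ so that, for a moderate $K'$ and every $r>0$, the $r$-leaders $K'r$-cover $P$.

*Proof.* We order a set $X$ recursively. A small set gets the farthest-first order [Gon85], in which each point is as far as possible from its predecessors. In this order, the $r$-leaders form a prefix that $r$-covers the set.

For a large set, compute a patch cover. The *core* of a patch is the set of points of $X\setminus Y$ whose home it is. Put $Y$ first, in farthest-first order. Then list the cores one after another, each ordered recursively. Every point receives a key of $O(L)$ words, and one sort produces the order.

Let $K_0=1$ and $K_h=2\chi(K_{h-1}+1)/\theta+1$. We claim that if the recursion on $X$ has height at most $h$, then every $x\in X$ has an $r$-leader of $X$ within distance $K_hr$. Since $K_L$ is moderate, this proves the lemma. The case $h=0$ was noted above. For large $X$, put $D=\chi(K_{h-1}+1)r$.

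Suppose first that $f(x)\le2D/\theta$. Some $r$-leader of $Y$ is within $f(x)+r\le K_hr$ of $x$. It is an $r$-leader of $X$, because $Y$ is a prefix of $X$.

Now suppose that $f(x)>2D/\theta$. Every $z\in X\cap B(x,D)$ has $f(z)>D/\theta$. Hence $z\notin Y$, and the home patch of $z$ contains $x$ by (P3). By (P2), the ball $B(x,D)$ meets at most $\chi$ cores.

Set $x_1=x$. Given $x_i$, induction gives an $r$-leader $z_i$ of its core with $|x_iz_i|\le K_{h-1}r$. If $z_i$ is an $r$-leader of $X$, stop. Otherwise, let $x_{i+1}$ be a point preceding $z_i$ with $|z_ix_{i+1}|\le r$. For its first $\chi$ steps, this walk stays in $B(x,D)$, so each $x_{i+1}$ lies in an earlier core than $x_i$. The walk cannot visit $\chi+1$ cores in this ball. It therefore stops at an $r$-leader of $X$ within $D\le K_hr$ of $x$. ∎

We next identify the leaders approximately. Call $\lambda:P\to(0,\infty]$ a *radius function* if $|pq|\ge\min\{\lambda(p),\lambda(q)\}$ for all $p\neq q$.

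> **Lemma 9.** One can efficiently compute a radius function $\lambda$, infinite at exactly one point, such that for a moderate $K$ and every $r>0$, the $r$-sparse set $S(r)=\{p:\lambda(p)>r\}$ $Kr$-covers $P$.

*Proof.* Fix the order $\prec$ of Lemma 8. For $x\in X\subseteq P$, let $\rho_X(x)$ be the distance from $x$ to its nearest predecessor in $X$, with $\min\emptyset=\infty$. We recursively compute estimates satisfying
$$\rho_X(x)\le\tilde\rho_X(x)\le(3/\theta)\rho_X(x). \tag{4}$$
For small $X$, use the exact values. For large $X$, compute a patch cover and put
$$e(x)=\min_{y\in Y}\Big(|xy|+\min_{q\in X,\ q\prec x}|yq|\Big).$$
The triangle inequality gives $e(x)\ge\rho_X(x)$. Taking $y$ nearest to $x$ gives $e(x)\le\rho_X(x)+2f(x)$.

To compute $e$, sort $X$ by $\prec$ and cut it into chunks of size $t^5$. Each chunk receives $Y$ and reports its distance to every $y\in Y$. This makes $O(|X|)$ records. For each $y$, take prefix minima over the chunks and return them to the chunks, which then evaluate $e$ locally.

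Recurse on the patches, and set $\tilde\rho_X(x)=\min\{e(x),\tilde\rho_{X_j}(x)\}$, where $X_j$ is the home patch of $x$. Both terms are at least $\rho_X(x)$. If $\rho_X(x)\le\theta f(x)$, then $\rho_{X_j}(x)=\rho_X(x)$ by (P3). Otherwise, $e(x)\le(1+2/\theta)\rho_X(x)$. So (4) follows by induction.

Set $\lambda=(\theta/3)\tilde\rho_P$. Since $\lambda\le\rho_P$, it is a radius function, and it is infinite only at the first point. Since $\lambda\ge(\theta/3)\rho_P$, the set $S(r)$ contains every $(3r/\theta)$-leader. Take $K=3K'/\theta$. ∎

### 4.3 MPC Algorithm for Computing Nested Nets

**Collecting neighborhoods.** The next lemma lets each point inspect its surroundings at a scale of its choice. Overlapping neighborhoods share storage, which keeps the total space linear.

> **Lemma 10.** Let $\lambda$ be any radius function and $W$ a moderate number. Suppose that each $x\in P$ makes at most one query $r_x\in(0,\infty)$. One can efficiently place every query in a local job that holds all points of the *view*
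> $$V(x)=\{q\in P\cap B(x,r_x):\lambda(q)\ge r_x/W\},$$
> together with their $\lambda$-values. Each job holds $O(t^5)$ points and queries, and $|V(x)|\le(4W)^d\le t$.

*Proof.* The bound on $|V(x)|$ is the packing bound. We recurse from $X=P$, maintaining that every query sent to $X$ satisfies $P\cap B(x,r_x)\subseteq X$. In particular, $X$ receives at most $|X|$ queries. A small set forms one job with its queries.

For a large set, compute a patch cover. If $r_x\le\theta f(x)$, send the query to the home patch of $x$. This preserves the invariant by (P3). Otherwise, keep the query. In that case, each $q\in V(x)$ has $f(q)\le f(x)+r_x\le2r_x/\theta$, and hence
$$r_x\in I_q:=[\theta f(q)/2,\ W\lambda(q)].$$
It suffices to bring each kept query $r_x$ together with all $q\in X$ such that $r_x\in I_q$.

No value $r$ lies in more than $t^4$ of these intervals. Indeed, for $0<r<\infty$, the points $q$ with $r\in I_q$ are pairwise at least $r/W$ apart and lie within $2r/\theta$ of $Y$. By (2), there are at most $|Y|t\le t^4$ of them. The value $0$ lies in $|Y|$ intervals, and $\infty$ lies in at most one.

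Sort the kept queries together with the endpoints of the nonempty intervals. In a tie, left endpoints come first and right endpoints last. Cut the list into chunks of size $t^4$. Copy $q$ to every chunk from that of the left endpoint of $I_q$ to that of its right endpoint. A chunk receives at most $t^4$ points whose intervals have an endpoint in it, and at most $t^4$ whose intervals span it. The chunks are the required jobs, and their total size is $O(|X|)$. ∎

**Construction.** Let $A\subseteq Z\subseteq P$, where $A$ is $r$-sparse. Let $G$ be the graph on $\{z\in Z:\operatorname{dist}(z,A)>r\}$ that joins points at distance at most $r$. Define
$$\mathrm{Ext}(A,Z,r)=A\cup\mathrm{MIS}(G).$$
This set lies between $A$ and $Z$, is $r$-sparse, and $r$-covers $Z$. By Fact 3, whether it contains a point $p$ depends only on the restrictions of $A$ and $Z$ to $B(p,(\Lambda+1)r)$.

Take $\lambda$, $S$ and $K$ from Lemma 9. Let $H$ be the least positive integer with $\tau^H\ge K$, and put $R_j=\tau^{jH}$. For every $j\in\mathbb Z$, define the checkpoint net
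$$N_{jH}=\mathrm{Ext}\big(S(R_j),\,S(R_{j-1}),\,R_j\big).$$
These nets are nested, because
$$N_{(j+1)H}\subseteq S(R_j)\subseteq N_{jH}. \tag{5}$$
For $jH<i<(j+1)H$, define, in decreasing order of $i$,
$$N_i=\mathrm{Ext}(N_{i+1},\,N_{jH},\,\tau^i).$$

**Analysis.** We store this infinite family through the *levels* $\ell(p)=\sup\{i:p\in N_i\}$.

> **Lemma 11.** For every $i\in\mathbb Z$, the set $N_i$ contains $N_{i+1}$, is $\tau^i$-sparse, and $2\tau^i$-covers $P$. Exactly one point $p_0$ has level $\infty$, and all other levels are integers. The levels can be computed efficiently.

*Proof.* Nestedness and sparsity follow from (5) and the properties of $\mathrm{Ext}$. The set $N_{jH}$ covers $P$ within $R_j+KR_{j-1}\le2R_j$. For $jH<i<(j+1)H$, the set $N_i$ covers $P$ within $\tau^i+2R_j\le2\tau^i$.

The point with infinite $\lambda$-value lies in every $N_i$. For any other point $p$, choose $j$ with $R_{j-1}<\lambda(p)\le R_j$. By (5), we have $p\in N_{(j-1)H}$ and $p\notin N_{(j+1)H}$. So $\ell(p)$ is determined by the nets with indices from $(j-1)H$ to $(j+1)H$.

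These nets arise from $S(R_{j-2}),\dots,S(R_{j+1})$ by $2H+1$ applications of $\mathrm{Ext}$, each at scale at most $R_{j+1}$. Apply Lemma 10 with
$$r_p=(2H+1)(\Lambda+1)R_{j+1},\qquad W=(2H+1)(\Lambda+1)\tau^{3H}.$$
The number $W$ is moderate, and $V(p)=S(R_{j-2})\cap B(p,r_p)$.

Perform the same $2H+1$ applications on $V(p)$ in place of $P$. By induction, the result of the $a$-th application agrees with the true one inside the ball of radius $r_p-a(\Lambda+1)R_{j+1}$ around $p$. All results therefore agree at $p$, which gives $\ell(p)$. A machine treats its queries one at a time. Each needs space polynomial in $\log n$ and $|V(p)|\le n^{O(c_0\delta)}$, which is $O(s)$ when $c_0$ is small. ∎

From now on, we apply Lemma 10 with the radius function $p\mapsto\tau^{\ell(p)}$. For moderate $W$, it lets each point $x$ inspect $N_i\cap B(x,W\tau^i)$ for one index $i$ of its choice.

### 4.4 MPC Algorithm for Computing a Net-Tree

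For $p\ne p_0$, let $\operatorname{par}(p)$ be the nearest point of $N_{\ell(p)+1}$. It lies within $2\tau^{\ell(p)+1}$ of $p$, so Lemma 10 finds it. These pointers form a tree $F$ on $P$, rooted at $p_0$, in which levels strictly increase towards the root.

Let $a_i(x)$ be the first point of $N_i$ on the path from $x$ to $p_0$. Then $a_i(x)$ is the point of $N_i$ nearest to $a_{i-1}(x)$. Summing a geometric series gives
$$|a_{i-1}(x)\,a_i(x)|\le2\tau^i,\qquad |x\,a_i(x)|\le2.2\tau^i. \tag{6}$$
For $u\in N_i$, define the *cluster* $P_{u,i}=\{x\in P:a_i(x)=u\}$.

**Traversing the tree.** In a rooted forest with vertex weights, the *subtree sum* of $v$ is the total weight of its descendants, and its *path sum* is the total weight of its ancestors. Both include $v$. Call a forest *narrow* if its vertices are listed with children before parents and, for every prefix of the list, at most $t^4$ vertices outside the prefix have a child in it.

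> **Lemma 12.** All subtree sums and path sums of a narrow forest can be computed with $O(L)$ primitives and linear space.

*Proof.* A forest with at most $t^5$ vertices is one local job. Otherwise, cut the list into chunks of size $t^5$, and mark every vertex that has a child in an earlier chunk. Each chunk has at most $t^4$ marked vertices, so at most a $2/t$ fraction of all vertices is marked.

Let $g(v)$ be the nearest marked proper ancestor of $v$, if there is one. Let $\sigma(v)$ be the path from $v$ up to but excluding $g(v)$, or up to and including the root if $g(v)$ does not exist. An upward edge that leaves a chunk ends at a marked vertex. Hence $\sigma(v)$ lies in the chunk of $v$, and both $\sigma(v)$ and $g(v)$ are found locally.

The marked vertices, with parent map $g$ and the inherited order, form a narrow forest. To see this, fix a prefix $\Pi$ of the original list, and suppose $v\in\Pi$ and $g(v)\notin\Pi$. The first vertex $q\notin\Pi$ above $v$ is one of at most $t^4$ vertices. It determines $g(v)$, which is the first marked vertex at or above $q$. We may thus recurse on the marked forest, to depth at most $L$.

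For path sums, give each marked vertex $v$ the weight of $\sigma(v)$ and recurse. The path sum of any $v$ is the weight of $\sigma(v)$ plus the path sum of $g(v)$, if $g(v)$ exists.

For subtree sums, add the weight of each unmarked vertex $v$ to $g(v)$, if it exists, and recurse. This gives the subtree sums of all marked vertices. All children of an unmarked vertex are in its own chunk, so each chunk computes the remaining sums bottom-up. ∎

> **Lemma 13.** For any vertex weights, all subtree sums and path sums of $F$ can be computed efficiently.

*Proof.* We solve the problem recursively for induced forests $F[X]$. For large $X$, compute a patch cover and let
$$U=\{p\in X:\theta f(p)\le10\tau^{\ell(p)}\}.$$
We establish three facts.

First, $U$ is closed under taking parents in $F[X]$. If $p\in U$ and $q=\operatorname{par}(p)\in X$, then
$$\theta f(q)\le10\tau^{\ell(p)}+2\tau^{\ell(p)+1}=32\tau^{\ell(p)}\le10\tau^{\ell(q)}. \tag{7}$$

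Second, $F[U]$ is narrow when listed by nondecreasing level. Consider a proper prefix whose last vertex has level $i$. A vertex outside the prefix with a child inside belongs to $N_i$. By (7), it is within $32\tau^i/\theta$ of $Y$. By (2), there are at most $|Y|t\le t^4$ such vertices.

Third, each tree of $F[X\setminus U]$ lies in the home patch of each of its points. Let $z$ be its root. By (6), the tree lies in $B(z,2.2\tau^{\ell(z)})$, so its diameter is at most $4.4\tau^{\ell(z)}$. Since $z\notin U$, each point $x$ of the tree has
$$\theta f(x)\ge\theta f(z)-2.2\tau^{\ell(z)}>7.8\tau^{\ell(z)}.$$
Now apply (P3).

By the third fact, recursing on the sets $X_j\setminus U$ solves either problem on $F[X\setminus U]$: each point takes the answer from its home patch.

For subtree sums, do this first. Then add the sum at each root of $F[X\setminus U]$ to the weight of its parent in $U$, if it has one, and apply Lemma 12 to $F[U]$. For path sums, first apply Lemma 12 to $F[U]$. Then add to the weight of each root of $F[X\setminus U]$ the path sum of its parent in $U$, if it has one, and recurse. Both procedures are correct by the first fact. ∎

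**Proof of Theorem 2.** Order the children of each vertex of $F$ by nondecreasing level. Lemma 13 gives all subtree sizes. Assign to each vertex the weight one plus the total subtree size of its earlier siblings. The path sums of these weights are the preorder positions, and Lemma 13 computes them.

The cluster $P_{u,i}$ consists of $u$ and the subtrees of its children of level less than $i$. It is therefore an interval of the preorder starting at $u$. Its other endpoint is found by a predecessor search among the records $(\operatorname{par}(p),\ell(p))$.

Create a leaf $(u,-\infty)$ for every $u\in P$, and an internal node $(u,i)$ whenever $u$ has a child of level $i-1$ in $F$. There are fewer than $2n$ nodes. The node $(u,i)$ has level $i$, representative $u$, and piece $P_{u,i}$, where $P_{u,-\infty}=\{u\}$.

The children of $(u,i)$ are defined as follows. Let $v$ range over $u$ and its children of level $i-1$ in $F$. For each such $v$, take the node $(v,i')$ with the largest $i'\le i-1$. Its piece equals $P_{v,i-1}$, and these pieces partition $P_{u,i}$. The root is the highest node with representative $p_0$. Sorting and predecessor search produce all links and intervals.

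Every internal node has at least two children, inheritance is immediate, and covering is (6). For packing, it suffices to show that $P\cap B(u,0.3\tau^i)\subseteq P_{u,i}$ for all $i$ and all $u\in N_i$. If $|xu|\le0.3\tau^i$, then (6) gives $|a_{i-1}(x)\,u|\le0.5\tau^i$. Since $N_i$ is $\tau^i$-sparse, $u$ is the unique point of $N_i$ nearest to $a_{i-1}(x)$. Thus $a_i(x)=u$. ∎

## 5 WSPD in Doubling Metrics

We now prove Theorem 1. Since $\varepsilon$ need not be constant, the pairs involving a single point may not fit on one machine. We list them with the following routine.

> **Lemma 14.** Suppose we are given $q\le n^2$ queries, each consisting of an interval of the preorder and an integer $i$. The points of $N_i$ in each interval can be reported with $O(L)$ primitives and $O(n+q+k)$ space, where $k$ is the total output size.

*Proof.* Build a balanced $t$-ary tree of height at most $L$ over the positions. Each node stores a table giving, for each child, the maximum level of a point below that child. Move all queries down from the root, with one lookup per depth. A query is copied to a child if the child's range meets the query interval and its maximum level is at least $i$.

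At each depth, all but at most two of the nodes reached by a query lie inside its interval. Each node inside the interval contains a different output point of that query. So there are at most $2q+k$ copies per depth. ∎

**Construction.** Put $C=9/\varepsilon$. Two points of $N_i$ are *$i$-close* if their distance is at most $C\tau^i$. Let $\mathcal W$ consist of all pairs $\{P_{u,i},P_{v,i}\}$, with $i\in\mathbb Z$ and $u,v\in N_i$, such that
$$u,v\text{ are not }i\text{-close},\quad\text{and}\quad a_{i+1}(u),a_{i+1}(v)\text{ are }(i+1)\text{-close}. \tag{8}$$

**Correctness analysis.** By (6), both clusters of such a pair have diameter at most $4.4\tau^i$. Their distance exceeds $(C-4.4)\tau^i\ge4.4\tau^i/\varepsilon$. They are therefore disjoint and $(1/\varepsilon)$-separated.

Fix distinct $x,y\in P$. If $a_i(x)$ and $a_i(y)$ are $i$-close, then
$$|a_{i+1}(x)\,a_{i+1}(y)|\le C\tau^i+4\tau^{i+1}\le C\tau^{i+1},$$
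so closeness persists at all higher levels. For very small $i$, the two ancestors are $x$ and $y$, and they are not $i$-close. For very large $i$, both equal $p_0$. Hence exactly one $i$ satisfies (8) with $u=a_i(x)$ and $v=a_i(y)$. Thus exactly one pair of $\mathcal W$ covers $x$ and $y$.

**Size analysis.** Condition (8) and inequality (6) imply
$$C\tau^i<|uv|\le(C+4)\tau^{i+1}<16C\tau^i. \tag{9}$$
For given $u$ and $v$, at most two integers $i$ satisfy (9). Name the points so that $\ell(u)\le\ell(v)$. Then $u\neq p_0$ and $i\le\ell(u)$, so $v$ belongs to
$$E(u)=N_{\ell(u)}\cap B\big(u,16C\tau^{\ell(u)}\big).$$
The packing bound gives $|E(u)|\le(64C)^d$. Therefore
$$|\mathcal W|\le2(576/\varepsilon)^d\,n.$$

**MPC implementation.** Choose the integer $h$ with $16C\le\tau^h<176C$. Fix $u\ne p_0$, and let $j=\ell(u)+h$. By (6), every $v\in E(u)$ has $|u\,a_j(v)|\le3.2\tau^j$. Hence $E(u)$ is covered by the clusters $P_{z,j}$ with $z\in N_j\cap B(u,4\tau^j)$. There are at most $16^d$ such points $z$. Lemma 10, with $W=4$, lists them for all $u$ at once.

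For each pair $(u,z)$, use Lemma 14 to report the points of $N_{\ell(u)}$ in the interval $P_{z,j}$. For each reported point $v\neq u$, test (8) for the at most two values $i\le\ell(u)$ allowed by (9). The test needs only $u$, $v$, their levels and their parents. Finally, remove duplicates by sorting, and attach the two intervals to each pair by predecessor search. All steps together take $O(1/\delta^3)$ rounds.

**Space complexity analysis.** The points reported for a fixed $u$ are distinct, because clusters of one level are disjoint. They lie in $N_{\ell(u)}\cap B(u,6.2\tau^j)$, so there are at most $(25\tau^h)^d=O(1/\varepsilon)^d$ of them. The total space is thus $O(1/\varepsilon)^d\,n$. The number of records is also $O(n^2)$ for every $\varepsilon$, so each primitive still takes $O(1/\delta)$ rounds. This completes the proof of Theorem 1. ∎

**Exact radii.** Every cluster is the piece of a net-tree node. The next lemma therefore converts our output to the format of [OS26a].

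> **Lemma 15.** For every node of the net-tree, one can efficiently compute a point of its piece and the exact maximum distance from that point to the piece.

*Proof.* Identify the points with their positions in $[n]$. For a position $c$, let $2^k$ be the largest power of two dividing $c$, and put $J_c=(c-2^k,c+2^k)$. Each position lies in at most $\log n+1$ of these intervals. For a piece $[a,b]$, choose the position $c\in[a,b]$ with the largest $k$. Then $[a,b]\subseteq J_c$, since $2^{k+1}$ divides $c\pm2^k$.

Cut the positions into chunks of size $t$, and send each $c$ to all chunks meeting $J_c$. A chunk receives $c$ only if it contains $c$ or one of its two ends lies in $J_c$. So it receives $O(t+\log n)=O(t)$ points. It reports its maximum distance to each of them.

For each $c$, take running maxima of these values in both directions, starting next to the chunk of $c$. For the piece $[a,b]$, this accounts for all chunks except those containing $a$, $b$ and $c$. Three lookups handle these. ∎

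## 6 Applications of WSPD

The reductions below are the standard ones [CK95, Har11]. A *$(1+\varepsilon)$-spanner* is a graph on $P$, with edges weighted by distance, whose shortest paths exceed the true distances by a factor of at most $1+\varepsilon$.

### 6.1 Spanner, Diameter, and Nearest Neighbors

> **Theorem 16.** In the setting of Theorem 1, one can compute a $(1+\varepsilon)$-spanner with $O(1/\varepsilon)^d\,n$ edges, a pair of points at distance at least $(1-\varepsilon)\operatorname{diam}(P)$, and a $(1+\varepsilon)$-approximate nearest neighbor of every point. The algorithm is deterministic and uses $O(1/\delta^3)$ rounds, $O(1/\varepsilon)^d\,n$ total space, and $O(n^\delta)$ space per machine.

*Proof.* Let $\eta=\varepsilon/6$. Compute a $(1/\eta)$-WSPD, and join the two representatives of each pair by an edge. For distinct $x,y$, let $uv$ be the edge of the pair covering them, with $u$ on the side of $x$. Then $|xu|,|yv|\le\eta|xy|$, and $|uv|$ differs from $|xy|$ by at most $2\eta|xy|$.

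By induction on $|xy|$, the graph contains a path from $x$ to $y$ of length at most
$$\big(2(1+\varepsilon)\eta+1+2\eta\big)|xy|\le(1+\varepsilon)|xy|.$$
Taking $x,y$ to be a diametral pair shows that the longest edge has length at least $(1-\varepsilon)\operatorname{diam}(P)$. If $y$ is a nearest neighbor of $x$, then $|xu|<|xy|$ forces $u=x$. So the shortest edge at $x$ has length at most $(1+\eta)|xy|$. Aggregation finds the longest edge and the shortest edge at each point. ∎

### 6.2 Closest Pair

For the closest pair, working directly with the nets avoids any dependence on $d$ in the total space.

> **Theorem 17.** In the setting of Theorem 2, the exact closest pair can be computed deterministically in $O(1/\delta^3)$ rounds, with $O(n)$ total space and $O(n^\delta)$ space per machine.

*Proof.* Let $p,q$ be a closest pair with $\ell(p)\le\ell(q)$. Then $p\ne p_0$ and $|pq|\le|p\operatorname{par}(p)|\le22\tau^{\ell(p)}$. Hence $q\in N_{\ell(p)}\cap B(p,22\tau^{\ell(p)})$. By Lemma 10, every point other than $p_0$ can inspect this view and report the nearest other point in it. The shortest reported pair is a closest pair. ∎
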